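\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\Sol}{\mathcal S}
\newcommand{\Ub}{\overline U}

\begin{document}
\title{Collapse and Dispersal in a Vlasov Model of Rotating Galaxies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A galaxy in equilibrium is commonly described by a steady state of the Vlasov-Poisson system. Strauss and Wu constructed a connected set of axisymmetric steady states of fixed mass along which the supports or the densities are unbounded, and asked which of these alternatives can occur. We show that each can occur alone and that both can occur together. Polytropes of exponent $\nu<\frac32$ shrink to a point. Those of exponent $\nu>\frac32$ spread out, and their densities tend uniformly to zero. We find the sharp rates in both cases, by means of two-sided estimates for a general class of steady states. We also prove the Strauss-Wu dichotomy under a much weaker hypothesis.
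\end{abstract}

\maketitle

\section{Introduction}

We study a self-gravitating collection of stars of prescribed total mass $M>0$. Starting from a spherical equilibrium, we let the distribution of stars depend more and more on the angular momentum about an axis, and we ask what eventually becomes of the galaxy. It turns out that it may either collapse or disperse.

The steady Vlasov-Poisson system for the distribution $f(x,v)\ge0$ on $\real^3\times\real^3$ is
\[
v\cdot\nabla_xf+\nabla_xU\cdot\nabla_vf=0,\qquad U=\frac1{|\cdot|}*\rho,\qquad \rho=\int_{\real^3}f\,dv .
\]
If $U$ is axisymmetric, the first equation is satisfied by
\[
f=\phi\left(\tfrac12|v|^2-U(x)-\alpha,\ \kappa(x_1v_2-x_2v_1)\right).
\]
Here $\phi(E,L)$ is a given function that vanishes for $E>0$, $\alpha$ is a constant, and $\kappa$ is the rotation parameter. With $r=(x_1^2+x_2^2)^{1/2}$, the system reduces to
\begin{equation}\label{main}
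\rho=w(\kappa r,u),\qquad u=U+\alpha,
\end{equation}
where $w(r,u)=0$ for $u\le0$, and for $u>0$
\begin{equation}\label{w}
w(r,u)=2\pi\int_{-u}^0\int_{-\sqrt{2(E+u)}}^{\sqrt{2(E+u)}}\phi(E,rs)\,ds\,dE .
\end{equation}

A \emph{solution} is a triple $(\rho,\alpha,\kappa)$ satisfying \eqref{main}, where $\rho$ has mass $M$ and is continuous, compactly supported, axisymmetric and even in $x_3$. It is \emph{non-rotating} if $\kappa=0$. Its \emph{radius} is $R=\max\{|x|:x\in\operatorname{supp}\rho\}$. We denote the set of all solutions by $\Sol$. When there is exactly one non-rotating solution, $\K$ denotes its connected component in $\Sol$. We write $a\asymp b$ if $a/b$ lies between two positive constants.

Strauss and Wu \cite[Theorem 1.1]{SW} proved, for a class of functions $\phi$ that we call \emph{admissible} (see Section 2), that
\begin{equation}\label{dich}
\sup_\K R=\infty\qquad\text{or}\qquad\sup_\K\|\rho\|_\infty=\infty .
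\end{equation}
They left open which alternative can occur, and whether $\kappa$ can be unbounded. Our first theorem settles both points for their principal example. Throughout, $(E)_-^\nu$ means $|E|^\nu$ for $E<0$ and $0$ otherwise.

\begin{theorem}\label{thm:poly}
Let $\phi=(E)_-^\nu\,p(L)$, where $-\frac12<\nu<\frac72$, $\nu\ne\frac32$, and $p$ is a positive polynomial of degree $2d\ge2$. Then on all of $\Sol$
\begin{equation}\label{rates}
\|\rho\|_\infty\asymp R^{-3},\qquad (1+\kappa^2R)^d\asymp R^{\nu-3/2}.
\end{equation}
\begin{enumerate}[(a)]
\item If $\nu<\frac32$, the supports are bounded and the densities are unbounded on $\K$. The parameter $\kappa$ takes every real value on $\K$, and
\[
R\asymp(1+|\kappa|)^{-2d/(d+3/2-\nu)}.
\]
\item If $\nu>\frac32$, the densities are bounded and the supports are unbounded on $\K$. For large $R$,
\[
|\kappa|\asymp R^{(\nu-d-3/2)/(2d)}.
\]
Thus $\kappa$ is unbounded if and only if $p$ is quadratic and $\nu>\frac52$.
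\end{enumerate}
\end{theorem}

Behind this result is the fact that a steady state has only one length scale, however large $\kappa$ is. The assumptions below are stated in Section 2. Assumption (I) is a standing regularity condition, (II) is the hypothesis of \cite{SW} on non-rotating solutions, (III) is a doubling condition, and (IV) expresses subcriticality.

\begin{theorem}\label{thm:est}
Assume {\rm(III)}. Then every solution satisfies
\begin{equation}\label{est1}
\frac M{|\alpha|}\le R\le \frac{CM}{|\alpha|},\qquad R^3\,w(\kappa R,M/R)\le CM,
\end{equation}
and its support contains a ball of radius $R/C$. If {\rm(IV)} also holds, then
\begin{equation}\label{est2}
U\le \frac{CM}R,\qquad R^3\,w(\kappa R,M/R)\ge \frac MC,\qquad
\|\rho\|_\infty\le C\max_{0\le r\le R}w(\kappa r,M/R).
\end{equation}
The constant $C$ depends only on the numbers $D$ and $\ep$ in those assumptions.
\end{theorem}

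This decides the alternative for a general class of $\phi$, with no condition on the masses of the spherical solutions. Let $G(u)=w(0,u)$.

\begin{theorem}\label{thm:gen}
Assume {\rm(III)}, {\rm(IV)}, and $\phi(E,L)\asymp\phi(E,0)(1+|L|)^\Lambda$ for $E<0$, where $\Lambda>0$. Suppose that $u^{-3}G(u)$ tends to $g_0$ as $u\searrow0$ and to $g_\infty$ as $u\to\infty$. For every $M>0$ we have on $\Sol$
\begin{equation}\label{rel}
\|\rho\|_\infty\asymp R^{-3},\qquad R^3G(M/R)\,(1+\kappa^2R)^{\Lambda/2}\asymp1 .
\end{equation}
\begin{enumerate}[(a)]
\item If $g_0=\infty$ and $g_\infty=0$, then $R$ is bounded on $\Sol$, and $R\to0$ as $|\kappa|\to\infty$. On the component of some non-rotating solution, $\kappa$ takes every real value.
\item If $g_0=0$ and $g_\infty=\infty$, then $\|\rho\|_\infty$ is bounded on $\Sol$. On the component of some non-rotating solution, $R$ is unbounded.
\item If $g_0=g_\infty=\infty$, then $\Sol$ is compact.
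\end{enumerate}
\end{theorem}

In \cite{SW}, $\phi$ must lie between two positive powers of $|L|$ for large $|L|$. The dichotomy needs neither bound.

\begin{theorem}\label{thm:dich}
Assume {\rm(II)}. Then \eqref{dich} holds provided that
\begin{equation}\label{weak}
\sup_r w(r,u)=\infty\ \text{ for all }u>0,\qquad\text{or}\qquad\inf_r w(r,u)=0\ \text{ for all }u>0 .
\end{equation}
If $\phi=(E)_-^\nu p(L)$ with $-\frac12<\nu<\frac32$ and $p$ a positive $C^1$ function, then \eqref{weak} is also necessary for \eqref{dich}.
\end{theorem}

Every admissible $\phi$ satisfies \eqref{weak}. So do the polytropes with $p=\log(2+L^2)$, $e^L$ or $e^{-L^2}$, which are not admissible.

One might expect from Theorem \ref{thm:poly} that exactly one alternative occurs for each admissible $\phi$. This is false, and the doubling condition cannot be dropped from Theorem \ref{thm:est}.

\begin{theorem}\label{thm:both}
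Let $M=1$. There is an admissible function $\phi=(E)_-^3\,p(L)$, satisfying {\rm(IV)}, for which $\K$ contains a sequence with both $R\to\infty$ and $\|\rho\|_\infty\to\infty$.
\end{theorem}

In Section 7 we also give an admissible $\phi$ for which the galaxy collapses while $\kappa$ stays bounded. So each alternative in \eqref{dich} occurs alone, with bounded as well as with unbounded $\kappa$. We do not know whether $\K$ is a curve.

\bigskip
Axisymmetric steady states near spherical ones were constructed by Rein \cite{Rein}, and with fixed mass by Strauss and Wu \cite{SW17}. Rein and Guo \cite{RG} obtained stable axisymmetric states by minimization. Solutions far from spherical symmetry were computed in \cite{AAL}. The global theory began with fluid stars \cite{SW19}, for which the supports are unbounded when the adiabatic exponent lies between $\frac43$ and $2$; see also the survey \cite{Wu}. That range corresponds to $-\frac12<\nu<\frac32$, so Theorem \ref{thm:poly}(a) shows that the kinetic model behaves in the opposite way. The closest work to ours is \cite{SW}, summarized in \cite{S}. We take from it the functional setting and the analysis of non-rotating solutions.

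Our tools have well-known origins. The degree argument is that of Leray-Schauder and Rabinowitz \cite{Rab}. We use moving planes \cite{GNN} in the integral form of \cite{CLO}. The use of a Pohozaev identity for a priori bounds goes back to \cite{FLN}, and our selection of an almost maximal point is in the spirit of \cite{PQS}. The normalization of both the mass and the cut-off energy appears in \cite{AKR}.

\bigskip
Section 2 lists the assumptions, and Section 3 collects properties of all solutions. Section 4 treats the continuation and proves \eqref{dich}. Sections 5 and 6, which prove Theorem \ref{thm:est}, are the heart of the paper. The key points are that a thin ring or needle would create a logarithmically large potential, and that the virial identity can be localized. Section 7 decides the alternative, and Section 8 proves Theorem \ref{thm:both}.

\section{Setup and Assumptions}

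The first assumption is always in force. The others are used only where stated.
\begin{enumerate}[(I)]
\item $\phi$ is positive and $C^1$ for $E<0$, and zero for $E>0$. For each $B>0$ there are $C$ and $\mu<\frac12$ such that $\phi+|\pa_L\phi|\le C|E|^{-\mu}$ for $-B<E<0$, $|L|<B$.

\item As $E\to-\infty$, $|E|^{1/2}\phi(E,0)\to\infty$ and $|E|^{-7/2}\phi(E,0)\to0$. Exactly one spherical non-rotating state has mass $M$, and at that state the mass has nonzero derivative with respect to the central density.

\item There is $D\ge2$ such that $w(r,2u)\le Dw(r,u)$ for all $r$ and $u$.

\item There are $\ep\in(0,1]$ and $A\in[0,\infty]$ such that, for $r\ge0$ and $u>0$,
\begin{align}
u\,\pa_uw-2r\,\pa_rw&\le(5-\ep)w&&\text{if }r^2u<A,\label{IVa}\\
w(r,u)&\le D\lambda^{3-\ep}\,w(\lambda r,u/\lambda)&&\text{if }r^2u\ge A,\ \lambda\ge1.\label{IVb}
\end{align}
\end{enumerate}
Either inequality in (IV) suffices if it holds everywhere. For $w=u^n$ they amount to $n<5$ and $n<3$, respectively.

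We call $\phi$ \emph{admissible} if it satisfies the hypotheses of \cite[Theorem 1.1]{SW}. These are (I), (II) and
\begin{equation}\label{adm}
\liminf_{E\to0^-,\,|L|\to\infty}\frac{\phi(E,L)}{|E|^{\delta}|L|^{\Gamma}}>0,\qquad
\phi+|\pa_L\phi|\le C|E|^{-\mu}(1+|L|)^\Lambda .
\end{equation}
Here $\delta,\Gamma>0$, and the upper bound holds on each strip $-B<E<0$, with $C$, $\Lambda$ and $\mu<\frac12$ depending on $B$. By Fatou's lemma, the lower bound implies $w(r,u)\to\infty$ as $r\to\infty$ for each $u>0$, hence \eqref{weak}.

Under (I), $w$ is even in $r$, positive for $u>0$, and $C^1$. The last fact is the local computation in \cite[Lemma 3.1]{SW}. Hence every solution has $\alpha<0$, $\rho\in C^1$ and $U\in C^2$. If $\phi(E,0)$ is a multiple of $(E)_-^\nu$ with $\nu$ as in Theorem \ref{thm:poly}, the spherical mass is a nonconstant power of the central density \cite[Proposition 3.1]{SW}. In that case (II) holds for every $M$.

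\begin{lemma}
The function $w$ is nondecreasing in $u$, and
\begin{equation}\label{mono}
w(r,u)\le\lambda w(\lambda r,u)\le w(r,\lambda^2u)\qquad\text{for }\lambda\ge1 .
\end{equation}
In particular, $w+r\pa_rw\le2u\,\pa_uw$.
\end{lemma}

\begin{proof}
For $r>0$, $rw(r,u)$ is the integral of $2\pi\phi$ over the set
\[
\{(E,L):E<0,\ L^2<2r^2(E+u)\}.
\]
This set grows with $r$ and with $u$, and $\lambda^2(E+u)\le E+\lambda^2u$ for $E<0$. This gives the monotonicity and \eqref{mono}, the case $r=0$ following by continuity. Finally, differentiate the second inequality at $\lambda=1$.
\end{proof}

Under (III) we set $N=\log_2D$, so that $w(r,\lambda u)\le D\lambda^Nw(r,u)$ for $\lambda\ge1$. Together with \eqref{mono} this yields the rule
\begin{equation}\label{rule}
r'\asymp r\ \text{ and }\ u'\asymp u\quad\Longrightarrow\quad w(r',u')\asymp w(r,u).
\end{equation}

\section{General Properties of Solutions}

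In this section $(\rho,\alpha,\kappa)$ is any solution. The mean of $U$ over the sphere $|x|=s$ is
\[
\Ub(s)=\int\frac{\rho(y)}{\max(s,|y|)}\,dy .
\]
Thus $\Ub$ is continuous and nonincreasing, $\Ub(0)=U(0)$, and $s\Ub(s)$ is nondecreasing. Moreover,
\begin{equation}\label{mean}
\int_{B_s}\rho\le s\Ub(s)\le M,\qquad U\ge\tfrac12\Ub(s)\ \text{ on }B_s .
\end{equation}
Since $u\le0$ on $|x|=R$, we have $M/R=\Ub(R)\le|\alpha|$. This is the first inequality in \eqref{est1}.

\begin{lemma}\label{lem:planes}
The density $\rho$ is a nonincreasing function of $|x_3|$.
\end{lemma}

\begin{proof}
For $\tau\ge0$ let $\Sigma_\tau=\{x_3>\tau\}$, let $x^\tau$ be the reflection of $x$ in $\pa\Sigma_\tau$, and let
\[
V_\tau(x)=U(x)-U(x^\tau)=\int_{\Sigma_\tau}\left(\frac1{|x-y|}-\frac1{|x-y^\tau|}\right)\big(\rho(y)-\rho(y^\tau)\big)\,dy .
\]
The kernel is positive for $x\in\Sigma_\tau$. Put $Q_\tau=\{y\in\Sigma_\tau\cap B_R:V_\tau(y)>0\}$. Since $w$ is $C^1$ and nondecreasing in $u$, the difference $\rho(y)-\rho(y^\tau)$ is at most $CV_\tau(y)$ on $Q_\tau$ and is nonpositive elsewhere in $\Sigma_\tau$. Hence
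\[
\sup_{\Sigma_\tau}(V_\tau)_+\le C|Q_\tau|^{2/3}\sup_{\Sigma_\tau}(V_\tau)_+ .
\]
So $V_\tau\le0$ on $\Sigma_\tau$ whenever $|Q_\tau|$ is small, in particular for $\tau\ge R$.

Let $\sigma\ge0$ be the least number such that $V_\tau\le0$ on $\Sigma_\tau$ for all $\tau\ge\sigma$. Suppose $\sigma>0$. Then $\rho(y)\le\rho(y^\sigma)$ on $\Sigma_\sigma$. Equality cannot hold everywhere, because the center of mass is the origin. Thus $V_\sigma<0$ on $\Sigma_\sigma$, and $|Q_\tau|\to0$ as $\tau\nearrow\sigma$. This contradicts the choice of $\sigma$. Hence $\sigma=0$, and $\rho(y)\le\rho(y^\tau)$ whenever $y_3>\tau\ge0$.
\end{proof}

\begin{lemma}
Let $M_\tau(x)$ be the mass in the ball $B_\tau(x)$. For $0<\tau\le|x|$,
\begin{gather}
U(x)\ge\frac{M_\tau(x)}{\pi\tau}\log\frac{|x|}{3\tau},\label{logbelow}\\
U(x)\le\int_{B_\tau(x)}\frac{\rho(y)}{|x-y|}\,dy+\frac M{|x|}\left(1+3\log\frac{|x|}\tau\right).\label{logabove}
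\end{gather}
\end{lemma}

\begin{proof}
If $r(x)\ge|x|/\sqrt2$, rotate $B_\tau(x)$ about the axis through the angles $j\pi\tau/r(x)$, for integers $0\le j\le r(x)/\tau$. Otherwise $|x_3|\ge|x|/\sqrt2$, and we translate the ball toward the plane $x_3=0$ through the distances $2j\tau$, for $0\le j\le|x_3|/(2\tau)$. In both cases we get at least $|x|/(3\tau)$ disjoint balls. By axisymmetry or Lemma \ref{lem:planes}, each has mass at least $M_\tau(x)$. The $j$th ball lies within distance $\pi(j+1)\tau$ of $x$. Adding their potentials gives \eqref{logbelow}.

Adding their masses gives $M_\tau(x)\le3M\tau/|x|$. The mass outside $B_\tau(x)$ contributes at most $\int_\tau^\infty M_\sigma(x)\sigma^{-2}d\sigma$ to $U(x)$. Inserting $M_\sigma(x)\le3M\sigma/|x|$ for $\sigma\le|x|$ and $M_\sigma(x)\le M$ for $\sigma>|x|$, we get \eqref{logabove}.
\end{proof}

Next we turn to the virial identity. Define
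\[
F(r,u)=\int_0^uw(\kappa r,u')\,du',\qquad k=3F+r\pa_rF .
\]
Evaluated at $(r(x),u(x))$, these are the pressure and twice the kinetic energy density. Integrating $w+r\pa_rw\le2u\pa_uw$ in $u$ gives $F+r\pa_rF\le2\rho u-2F$. Thus
\begin{equation}\label{Fk}
0\le F\le\rho u,\qquad k\le2\rho u .
\end{equation}
For $s>0$ let $\zeta_s$ be a smooth cut-off with values in $[0,1]$, equal to $1$ on $B_{2s}$, supported in $B_{3s}$, and with $|\nabla\zeta_s|\le2/s$.

\begin{lemma}\label{lem:virial}
We have
\begin{equation}\label{virial}
\int(2k-\rho U)\,dx=0,\qquad\max u\ge\tfrac13|\alpha| .
\end{equation}
If $U\le b$ for $s\le|x|\le4s$, then $\int_{B_{4s}}\rho\le4sb$ and, with an absolute constant $C$,
\begin{equation}\label{locvirial}
\left|\int\zeta_s\,(2k-\rho U)\,dx\right|\le Csb^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\operatorname{div}(Fx)=k+\rho\,x\cdot\nabla U$ and $\Delta U=-4\pi\rho$. Therefore $k-\frac12\rho U=\operatorname{div}Y$, where
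\[
Y=Fx+\frac1{4\pi}\left[\left(x\cdot\nabla U+\tfrac12U\right)\nabla U-\tfrac12|\nabla U|^2x\right].
\]
Since $Y=O(|x|^{-3})$, the identity in \eqref{virial} follows. With \eqref{Fk} it gives $M|\alpha|+\int\rho u=\int\rho U\le4\int\rho u$, whence the bound on $\max u$.

The bound on the mass in $B_{4s}$ comes from \eqref{mean}. Let $\eta$ be a cut-off supported in $s<|x|<4s$ and equal to $1$ on $2s\le|x|\le3s$. Multiplying the Poisson equation by $\eta^2U$, we find
\[
\int\eta^2|\nabla U|^2\le8\pi\int\eta^2\rho U+4\int U^2|\nabla\eta|^2\le Csb^2 .
\]
Also $F\le b\rho$ on this shell. Hence $\int|Y||\nabla\zeta_s|\le Csb^2$, which proves \eqref{locvirial}.
\end{proof}

\section{Global Continuation}

As in \cite{SW}, let $X$ be the Banach space of continuous axisymmetric functions, even in $x_3$, with norm $\sup\,(1+|x|^2)^2|\rho(x)|$. The set $\Sol$ carries the topology of $X\times\real^2$. It is the zero set in $\{\alpha<0\}$ of
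\[
\F(\rho,\alpha,\kappa)=\left(\rho-w(\kappa r,U+\alpha),\ \int\rho\,dx-M\right).
\]
The function $w(\kappa r,U+\alpha)$ is supported in $|x|\le C\|\rho\|_X/|\alpha|$. The map $\F$ is $C^1$, and $\F-(\rho,\alpha)$ is compact on bounded sets where $\alpha$ stays away from $0$. These facts are \cite[Lemmas 4.1, 4.2, 4.4]{SW}, whose proofs use only that $w$ is $C^1$ and vanishes for $u\le0$.

Let $\Sol_H$ be the set of solutions with $R$, $\|\rho\|_\infty$ and $|\kappa|$ all at most $H$. On it $U$ is bounded in $C^1$ and $M/H\le|\alpha|\le\max U$. So $\Sol_H$ is compact, by \eqref{main} and the Arzel\`a-Ascoli theorem. By the support bound above, every solution has a neighborhood in $\Sol$ that lies in some $\Sol_H$. Thus $\Sol$ is locally compact. We shall use the standard fact that, in a locally compact Hausdorff space, every neighborhood of a compact component contains a compact open neighborhood of it.

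\begin{lemma}\label{lem:degree}
Suppose the set $Z$ of non-rotating solutions is compact, and the Leray-Schauder degree of $\F(\cdot,\cdot,0)$ on a neighborhood of $Z$ is nonzero. Then the component of some point of $Z$ lies in no $\Sol_H$. The hypothesis holds, with degree $\pm1$, under {\rm(II)}.
\end{lemma}

\begin{proof}
Otherwise all the components that meet $Z$ are compact. Then $Z$ lies in a compact open subset $\mathcal C$ of $\Sol$. Choose a bounded open set $\mathcal O\subset X\times\real^2$, with $\alpha$ bounded away from $0$, such that $\overline{\mathcal O}\cap\Sol=\mathcal C\subset\mathcal O$. The degree of $\F(\cdot,\cdot,\kappa)$ on the slice of $\mathcal O$ at $\kappa$ is independent of $\kappa$. It vanishes for large $\kappa$, a contradiction.

Under (II), every non-rotating solution is spherical and is determined by its central density \cite[Lemmas 3.2, 3.3]{SW}. So $Z$ is a single point. At this point $\pa\F/\pa(\rho,\alpha)$ is an isomorphism \cite[Lemma 4.3]{SW}. These results involve only $\phi(\cdot,0)$, so they do not depend on \eqref{adm}. Hence the degree is $\pm1$.
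\end{proof}

The component of a non-rotating solution is invariant under $\kappa\mapsto-\kappa$. So if $\kappa$ is unbounded on it, then $\kappa$ takes every real value there.

\begin{proof}[Proof of the first assertion of Theorem \ref{thm:dich}]
Suppose $R\le H$ and $\rho\le H$ on $\K$. By Lemma \ref{lem:degree}, $\kappa$ takes every real value on $\K$. There is a constant $C_1$ such that $u\le C_1$ and $|\nabla u|\le C_1$ throughout $\K$.

Assume the first condition in \eqref{weak}. Given $0<\eta<H$, choose $r_1>0$ with $w(r_1,\eta)>H^2/\eta$, and take a solution in $\K$ with $\kappa=r_1/\eta$. For $\eta\le r\le H$, \eqref{mono} gives
\[
w(\kappa r,\eta)\ge\frac\eta r\,w(r_1,\eta)>H .
\]
So $u<\eta$ in this region, while $u\le0$ for $r>H$. Hence $u\le(1+C_1)\eta$ everywhere. But $\max u\ge|\alpha|/3\ge M/(3H)$ by \eqref{virial}. This is impossible for small $\eta$.

Assume the second condition. Given $r_1>0$, take a solution in $\K$ with $\kappa=r_1/H$. By \eqref{mono}, $\rho\le(H/r)\,w(r_1,C_1)$ on $B_H$. Thus $M\le CH^3w(r_1,C_1)$ for every $r_1>0$, which is also impossible.
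\end{proof}

\section{Bound the support}

In this section and the next we assume (III), and we rescale a given solution. Let $a=M/|\alpha|$ and $t=\kappa^2a^2|\alpha|$. Replace $\rho(x)$ by $a^3\rho(ax)/M$ and $U(x)$ by $U(ax)/|\alpha|$. Then
\begin{equation}\label{norm}
\int\rho=1,\qquad u=U-1,\qquad\rho=W(r,u),\qquad W(r,u)=\frac{a^3}M\,w(\kappa ar,|\alpha|u).
\end{equation}
The function $W$ arises through \eqref{w} from a multiple of $\phi(|\alpha|E,\sqrt t\,L)$. So \eqref{mono}, \eqref{rule} and Section 3 apply to it, with the same $D$. In this section the positive constants $c$ and $C$ depend only on $D$.

We first show that $u$ has no narrow peaks away from the origin.

\begin{lemma}\label{lem:peak}
Let $s=|x_0|>0$ and $m=u(x_0)\ge\frac16$. Suppose $u\le4m$ for $|x|\ge s/2$. Then $u\ge m/2$ on $B_{cs}(x_0)$, and
\[
m\le C\,\Ub(s),\qquad s^2W(s,m)\le Cm .
\]
\end{lemma}

\begin{proof}
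Let $r_0=r(x_0)$, and let $\ell$ be the largest number in $(0,s/2]$ such that
\begin{equation}\label{ell}
\ell^2W(r_0+\ell,m)\le m .
\end{equation}
On $B_\ell(x_0)$ we have $0<U\le10m$ and, by (III) and \eqref{mono},
\[
\rho\le D^2W(r,m)\le D^2\,\frac{r_0+\ell}r\,\frac m{\ell^2}.
\]
The mean of $((r_0+\ell)/r)^{7/4}$ over $B_\ell(x_0)$ is bounded by an absolute constant. Indeed, the ratio $(r_0+\ell)/r$ is at most $3$ if $r_0\ge2\ell$, and at most $3\ell/r$ otherwise. Thus $y\mapsto U(x_0+\ell y)/m$ is bounded on $B_1$, and its Laplacian is bounded in $L^{7/4}(B_1)$. By interior estimates it is bounded in $W^{2,7/4}(B_{1/2})\subset C^{0,2/7}(B_{1/2})$. Hence $u\ge m/2$ on $B_{\delta\ell}(x_0)$, for some $\delta\in(0,\frac12)$ that depends only on $D$.

We claim that $\ell\ge cs$. If $\ell<s/2$, equality holds in \eqref{ell}. The ball $B_{\delta\ell}(x_0)$ contains a ball of radius $\delta\ell/4$ on which $r_0+\delta\ell/2\le r\le r_0+\ell$. There $\rho\ge cm/\ell^2$ by \eqref{rule}. So $M_{\delta\ell}(x_0)\ge cm\ell$. Since $U(x_0)\le10m$, \eqref{logbelow} gives $\log(s/(3\delta\ell))\le C$, which proves the claim.

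Now $\ell\asymp s$ and $r_0+\ell\asymp s$, so \eqref{ell} yields $s^2W(s,m)\le Cm$. Finally, $U\ge m/2$ on a fixed fraction of the sphere $|x|=s$, so $m\le C\Ub(s)$.
\end{proof}

By \eqref{virial}, $\max u\ge\frac13$. We may therefore define
\[
s_*=\max\{|x|:u(x)\ge\tfrac16\}>0 .
\]

\begin{lemma}\label{lem:support}
We have $s_*\asymp1$, $R\asymp1$ and $W(1,1)\le C$. The support of $\rho$ contains a ball of radius $c$. Moreover,
\begin{equation}\label{harnack}
U(x)\le C\,\Ub(s)\qquad\text{for }|x|\ge s,\quad0<s\le s_* .
\end{equation}
\end{lemma}

\begin{proof}
First we bound $s_*$ from below. For $|x|\ge s_*$ we have $U\le\frac76$ and, by \eqref{Fk},
\[
\rho U-2k\ge\rho\,(1-3u)\ge\tfrac12\rho .
\]
Subtracting \eqref{locvirial}, with $s=s_*$, from the identity in \eqref{virial}, we get $\int(1-\zeta_{s_*})\rho\le Cs_*$. Lemma \ref{lem:virial} also gives $\int\zeta_{s_*}\rho\le Cs_*$. The total mass is $1$, so $s_*\ge c$.

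Secondly, let $0<s\le s_*$ and $\omega(x)=\min(1,|x|^2/s^2)$. Let $x_0$ maximize $\omega u$, and put $m=u(x_0)$ and $s_0=|x_0|$. The maximum is at least $\frac16$, so $m\ge\frac16$ and $0<s_0\le s_*$. For $|x|\ge s_0/2$ we have $\omega(x)\ge\omega(x_0)/4$, hence $u(x)\le4m$. By Lemma \ref{lem:peak},
\begin{equation}\label{select}
\tfrac16\le m\,\omega(x_0)\le C\,\Ub(s_0)\,\omega(x_0)\le C\,\Ub(s).
\end{equation}
The last step uses the monotonicity of $\Ub(\sigma)$ if $s_0\ge s$, and that of $\sigma\Ub(\sigma)$ if $s_0<s$. For $|x|\ge s$ we have $U(x)\le1+m\omega(x_0)\le7m\omega(x_0)$. This proves \eqref{harnack}.

Now take $s=s_*$. As $\Ub(s_0)\le1/s_0$, \eqref{select} gives $s_*^2\le Cs_0\le Cs_*$. Thus $s_*\asymp s_0\asymp1$, and $m\asymp1$. Lemma \ref{lem:peak} provides the ball and the bound $W(1,1)\le C$.

Finally we bound $R$, which is at least $1$. By \eqref{mono} and (III),
\[
\rho\le W(r,1)\le C(1+r)^{2N}/r\qquad\text{outside }B_{s_*}.
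\]
H\"older's inequality with exponents $\frac74$ and $\frac73$ shows that $\int_{B_\tau(x)}r(y)^{-1}|x-y|^{-1}dy\le C\tau$. For $|x|\ge s_*+1$ we apply \eqref{logabove} with $\tau=|x|^{-2N-1}$ and obtain
\[
U(x)\le C\,\frac{1+\log|x|}{|x|}.
\]
So $u<0$ for $|x|\ge C$.
\end{proof}

Undoing the scaling and using \eqref{rule}, we obtain the first part of Theorem \ref{thm:est}.

\section{Bound the density}

We keep the normalization \eqref{norm} and now also assume (IV). Then $W$ satisfies \eqref{IVa} where $tr^2u<A$, and \eqref{IVb} where $tr^2u\ge A$. Constants may depend on $D$ and $\ep$. It remains to exclude a peak at the origin.

\begin{lemma}\label{lem:sup}
We have $U\le C$ on $\real^3$.
\end{lemma}

\begin{proof}
Let $m=U(0)$. Letting $s\to0$ in \eqref{harnack}, we get $U\le C_0m$ with $C_0\ge1$. Let $K\ge2$ be a number to be fixed below. Until it is fixed, no constant depends on it. We may assume $m\ge4K$. Choose radii $0<\ell\le s$ such that
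\[
\Ub(\ell)=m/2,\qquad\Ub(s)=m/K .
\]
Since $\Ub(s)\ge4$, we have $s\le s_*$. By \eqref{mean}, $\ell m\le2$.

\emph{Step 1: estimates at the two radii.}
On $B_\ell$ we have $\rho\le C(\ell/r)W(\ell,m)$. Hence
\begin{equation}\label{inner}
\frac m2=\Ub(0)-\Ub(\ell)\le\int_{B_\ell}\frac{\rho(y)}{|y|}\,dy\le C\ell^2W(\ell,m).
\end{equation}
By \eqref{mean}, $u\ge m/8$ on $B_\ell$ and $u\ge m/(4K)$ on $B_s$. We integrate $F(r,u)\ge\frac u2W(r,\frac u2)$ over $B_\ell\cap\{r\ge\ell/2\}$ and use \eqref{rule} and \eqref{inner} to get
\begin{equation}\label{energy}
\int_{B_\ell}F\ge c\,\ell^3m\,W(\ell,m)\ge c\,\ell m^2 .
\end{equation}
Similarly, the mass in $B_s$ is at least $cs^3W(s,m/K)$. By \eqref{mean} it is at most $sm/K$, so
\begin{equation}\label{outer}
s^2W(s,m/K)\le Cm/K .
\end{equation}
Since $W(\ell,m)\le(s/\ell)DK^NW(s,m/K)$, \eqref{inner} and \eqref{outer} imply
\begin{equation}\label{ratio}
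s\le CK^N\ell .
\end{equation}

\emph{Step 2: small angular momentum.}
Suppose that
\begin{equation}\label{small}
t\,(3s+K^2\ell)^2\,C_0m<A .
\end{equation}
Then $W$ satisfies \eqref{IVa} for $r\le3s+K^2\ell$ and $0<u\le C_0m$. Integrating \eqref{IVa} in $u$ gives $\rho u+\ep F\le2k$ on $B_{3s}$, that is,
\[
\ep F\le(2k-\rho U)+\rho .
\]
By \eqref{harnack}, Lemma \ref{lem:virial} applies with $b=Cm/K\ge1$. It yields $\int\zeta_sF\le Csm^2/K^2$. Comparing with \eqref{energy}, we find
\begin{equation}\label{gain}
K^2\ell\le Cs .
\end{equation}
Next we integrate \eqref{IVa} along the curve $(\lambda^2\ell,m/\lambda)$, $1\le\lambda\le K$. Using also \eqref{gain}, \eqref{mono} and \eqref{rule}, we obtain
\[
W(\ell,m)\le K^{5-\ep}\,W(K^2\ell,m/K)\le CK^{5-\ep}\,\frac s{K^2\ell}\,W(s,m/K).
\]
By \eqref{inner}, \eqref{outer} and \eqref{gain} it follows that
\[
c\le\frac{\ell^2W(\ell,m)}m\le CK^{2-\ep}\,\frac\ell s\le CK^{-\ep}.
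\]
We now fix $K=K(D,\ep)$ so large that this is false. Thus \eqref{small} cannot hold.

\emph{Step 3: large angular momentum.}
Since \eqref{small} fails, \eqref{ratio} shows that $t(C_2\ell)^2m\ge A$ for a constant $C_2$. So \eqref{IVb} applies to $W$ at the point $(C_2\ell,m)$, with $\lambda=m$. We get
\[
W(\ell,m)\le CW(C_2\ell,m)\le Cm^{3-\ep}\,W(C_2\ell m,1)\le\frac{Cm^{3-\ep}}{\ell m}.
\]
The last step uses $\ell m\le2$, \eqref{mono}, \eqref{rule} and $W(1,1)\le C$. Now \eqref{inner} gives $c\le\ell m^{1-\ep}\le2m^{-\ep}$. Hence $m\le C$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:est}]
By Lemmas \ref{lem:support} and \ref{lem:sup}, $\rho$ is supported in a fixed ball and satisfies $\rho\le CW(1,1)/r$ there. Its mass is $1$, so $W(1,1)\ge c$. Undoing the scaling gives the first two inequalities in \eqref{est2}. The third follows from the first, \eqref{main} and (III).
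\end{proof}

\section{Decide the alternative}

We return to the original variables. Constants may now depend on $\phi$ and $M$.

\begin{proof}[Proof of Theorem \ref{thm:gen}]
We claim that
\[
w(r,u)\asymp G(u)(1+r^2u)^{\Lambda/2}\qquad\text{for }u>0.
\]
The upper bound is clear from \eqref{w}. For the lower bound, restrict that integral to $E>-u/2$ and $|s|\ge\frac12\sqrt{2(E+u)}$, where $|s|\ge\frac12\sqrt u$. This gives $w\ge c\,G(u/2)(1+r^2u)^{\Lambda/2}$, and (III) proves the claim. Now \eqref{rel} follows from Theorem \ref{thm:est} and the trivial inequality $M\le\frac{4\pi}3R^3\|\rho\|_\infty$.

By \eqref{rel}, any set of solutions on which $R\asymp1$ lies in some $\Sol_H$. The quantity $R^3G(M/R)$ is bounded on $\Sol$. It tends to $M^3g_0$ as $R\to\infty$ and to $M^3g_\infty$ as $R\to0$. So $R$ is bounded above on $\Sol$ if $g_0=\infty$, and is bounded away from $0$ if $g_\infty=\infty$. This proves (c) and the uniform bounds in (a) and (b).

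Next we compute the degree at $\kappa=0$. Let $n=2$ in case (a) and $n=4$ in case (b). For $0\le\theta\le1$ we replace $w$ by
\[
G_\theta(u)=\theta G(u)+(1-\theta)u_+^n .
\]
This corresponds to the function $\theta\phi(E,0)+(1-\theta)c_n(E)_-^{n-3/2}$, which satisfies (I). It satisfies (III) with the constant $\max(D,16)$. It also satisfies (IV), uniformly in $\theta$. Indeed, if $A>0$, then \eqref{IVa} at $r=0$ shows that $G_\theta$ satisfies \eqref{IVa} everywhere. If $A=0$, then \eqref{IVb} at $r=0$ forces $g_\infty=0$. So $n=2$, and $G_\theta$ satisfies \eqref{IVb} everywhere.

Theorem \ref{thm:est} now gives $R^3G_\theta(M/R)\asymp1$, uniformly in $\theta$. Since $u^{-3}G_\theta(u)$ has the limits $g_0$ and $g_\infty$ uniformly in $\theta$, all the solutions along the homotopy satisfy $R\asymp1$, $|\alpha|\asymp1$ and $\rho\le C$. So $Z$ is compact and the degree is independent of $\theta$. At $\theta=0$ assumption (II) holds, and the degree is $\pm1$.

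By Lemma \ref{lem:degree}, the relation $R\asymp1$ fails on the component of some non-rotating solution. In case (b) this means that $R$ is unbounded there. In case (a) it means that $\inf R=0$. In that case \eqref{rel} shows that $R\to0$ if and only if $|\kappa|\to\infty$. So $\kappa$ is unbounded on the component, and takes every real value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Let $n=\nu+\frac32\in(1,5)$ and $y=r^2u$. The odd powers in $p$ do not contribute to \eqref{w}, so $w=u^nq(y)$ for $u>0$. Here $q$ is a polynomial of degree $d$ that is positive on $[0,\infty)$. Thus $q(y)\asymp(1+y)^d$, and (III) holds. Furthermore,
\[
u\,\pa_uw-2r\,\pa_rw=u^n\big(nq(y)-3yq'(y)\big).
\]
Let $\ep=(5-n)/4$. If $d=1$, then $q'>0$ and (IV) holds with $A=\infty$. If $d\ge2$, choose $A>0$ so small that \eqref{IVa} holds. For $y\ge A$ and $\lambda\ge1$,
\[
\frac{w(r,u)}{w(\lambda r,u/\lambda)}=\frac{\lambda^nq(y)}{q(\lambda y)}\le C\lambda^{n-d}\le C\lambda^{3-\ep}.
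\]
This is \eqref{IVb}, after enlarging $D$. So Theorem \ref{thm:gen} applies with $\Lambda=2d$ and $G=q(0)u^n$. We are in its case (a) if $\nu<\frac32$ and in its case (b) if $\nu>\frac32$. The non-rotating solution is unique, so the component in question is $\K$. Relation \eqref{rel} becomes \eqref{rates}, and the stated rates follow by solving \eqref{rates} for $R$ or $\kappa$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:dich}]
Here $w=u^nq(r^2u)$ with $n<3$ and $q>0$. If \eqref{weak} fails, then $q\asymp1$. So (III) holds, and (IV) holds with $A=0$. Theorem \ref{thm:est} gives $R^{3-n}\asymp1$ and $\|\rho\|_\infty\le C$ on $\Sol$. Hence \eqref{dich} fails.
\end{proof}

\emph{Examples and remarks.}
\begin{enumerate}[(i)]
\item Besides polytropes, \cite{SW} lists the examples $[(E)_-^{\nu_1}+(E)_-^{\nu_2}]\,p(L)$ with $|\nu_j|<\frac12$, and $(B+\frac{\sin E}E)\,p(L)$ for $E<0$ with $B$ large. Let the positive polynomial $p$ have degree $2d\ge2$. Then $w\asymp(u^{n_1}+u^{n_2})(1+r^2u)^d$ with $n_j<2$. So Theorem \ref{thm:gen}(a) applies with $A=0$, and these galaxies collapse.

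\item Let $\phi=(E)_-^{1/2}+(E)_-^{5/2}L^2$. It is admissible with $\Lambda=2$, and $w=c_1u_+^2+c_2r^2u_+^5$ satisfies (III). By \eqref{est1}, $R+\kappa^2\le C$ on $\Sol$. By \eqref{dich} the densities are unbounded on $\K$. Since (IV) holds with $A=\infty$, we have $\|\rho\|_\infty\asymp R^{-3}$. So this galaxy collapses with bounded $\kappa$.

Theorem 1.2 of \cite{SW} asserts that $R$ or $\kappa$ is unbounded if $\Lambda<4$. The example shows that this fails if the constant in \eqref{adm} may depend on $B$. The proof of \cite[Lemma 7.1]{SW} uses a single constant for all $E<0$, and that theorem should be read accordingly.

\item For $\phi=[(E)_-^{1/2}+(E)_-^{5/2}](1+L^2)$, Theorem \ref{thm:gen}(c) applies with $A=\infty$, so $\Sol$ is compact for every $M$. This $\phi$ meets all the hypotheses of \cite{SW} except the condition on the spherical masses. That condition can therefore be replaced, as in Theorem \ref{thm:gen}, but not simply omitted.

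\item In Theorem \ref{thm:poly}, take a sequence of solutions with $R\to0$ or $R\to\infty$. By \eqref{rates}, $t\asymp\kappa^2R\to\infty$. In \eqref{norm} we have $W=W(1,1)\,u^nq(tr^2u)/q(t)$ with $W(1,1)\asymp1$. By Lemmas \ref{lem:support} and \ref{lem:sup}, the rescaled potentials are bounded in $C^1$. So a subsequence of the rescaled densities converges uniformly to a solution of
\[
\rho=\lambda\,r^{2d}(U-1)_+^{n+d},\qquad\int\rho=1,\qquad\lambda>0 .
\]
This limiting shape vanishes on the whole axis, so it is not spherical.
\end{enumerate}

\section{Both alternatives for a special example}

In this section we prove Theorem \ref{thm:both}. The idea is that a steep jump in $p$ forces the galaxy through a state of high density. Let $M=1$ and $\phi=(E)_-^3p(L)$, where $p$ is smooth, even, positive, and nondecreasing on $[0,\infty)$. Then
\begin{equation}\label{w3}
w(r,u)=\frac\pi2\int_\real p(rs)\left(u-\tfrac12s^2\right)_+^4ds .
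\end{equation}
We have $r\pa_rw\ge0$ and, by scaling, $u\pa_uw=\frac92w+\frac12r\pa_rw$. So (IV) holds with $A=\infty$.

\begin{lemma}\label{lem:jump}
There is an absolute constant $T_0$ with the following property. Let $T\ge T_0$ and $H=T^{130}$. Suppose $p(T)=1+T^2$ and $p(T+1/H)\ge H$. Then every solution with $\alpha=-T^{-2}$ satisfies $\|\rho\|_\infty>T$.
\end{lemma}

\begin{proof}
All constants in this proof are absolute, and $T$ is large. Suppose $\rho\le T$. Then $U\le CT^{1/3}\le T$. By \eqref{logabove} with $\tau=1/|x|$, we have $U<T^{-2}$ for $|x|\ge T^3$. So $R\le T^3$. Let
\[
\Omega=\{x:2\kappa^2r^2u(x)>T^2\}\subset B_R .
\]
We will show that both $\Omega$ and its complement have small mass.

Integrating the identity for $u\pa_uw$ in $u$ gives $\rho u=\frac{11}2F+\frac12r\pa_rF\le\frac{11}6k$. By \eqref{virial}, $\int\rho U-|\alpha|\le\frac{11}{12}\int\rho U$. The Sobolev inequality then gives $\|U\|_6^2\le C\int\rho U\le C|\alpha|$. Since $U>|\alpha|$ where $u>0$,
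\[
\int u_+^{9/2}\le|\alpha|^{-3/2}\int U^6\le C|\alpha|^{3/2}=CT^{-3}.
\]
Outside $\Omega$, \eqref{w3} gives $\rho\le CT^2u_+^{9/2}$. So the mass outside $\Omega$ is at most $C/T$.

Next we show that $\Omega$ is very flat. Let $\bar y$ be the reflection of $y$ in the plane $y_3=0$. For $x\in B_R$ with $x_3\ge0$, Lemma \ref{lem:planes} gives
\begin{align*}
-\pa_3U(x)&=\int_{y_3>0}\left(\frac1{|x-y|}-\frac1{|x-\bar y|}\right)|\pa_3\rho(y)|\,dy\\
&\ge\int_{y_3>0}\frac{2x_3y_3}{(2R)^3}\,|\pa_3\rho(y)|\,dy=\frac{x_3}{8R^3}.
\end{align*}
Fix $x\in\Omega$ and put $x'=(x_1,x_2,0)$. It follows that
\[
\eta:=u(x')-u(x)\ge\frac{x_3^2}{16R^3}.
\]
Suppose $\eta\ge6/H$. The numbers $s>0$ with $\eta/4\le u(x')-\frac12s^2\le\eta/2$ form an interval of length at least $c\eta/\sqrt T$. On it $s^2\ge2u(x)+\eta\ge2u(x)\left(1+\frac\eta{2T}\right)$, so that
\[
(\kappa rs)^2>T^2+\tfrac12T\eta\ge(T+1/H)^2 .
\]
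Thus \eqref{w3} gives $T\ge\rho(x')\ge cH\eta^5/\sqrt T$. Hence $\eta\le C(T^{3/2}/H)^{1/5}\le CT^{-25}$. This bound is also true if $\eta<6/H$. Therefore $|x_3|\le CT^{-8}$ on $\Omega$, and the mass in $\Omega$ is at most $CT\cdot R^2\cdot T^{-8}\le C/T$. Altogether $1\le C/T$, which is false for large $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:both}]
Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[1,\infty)$ and $0\le\chi'\le2$. For $T\ge2$ and $H=T^{130}$ define
\[
b_T(L)=H\,\chi\big(H(|L|-T)\big)\,\chi\big(2-|L|/H\big).
\]
This function is supported in $T\le|L|\le2H$, and $b_T+|b_T'|\le C|L|^{260}$. For $L\ge0$ its derivative is at least $-2$, and is nonnegative when $L\le H$. So $1+L^2+b_T$ is nondecreasing on $[0,\infty)$. We will choose numbers $T_j$ with $T_{j+1}>2T_j^{130}$, and set
\[
p_j=1+L^2+\sum_{i\le j}b_{T_i},\qquad p=\lim_{j\to\infty}p_j .
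\]
Each of these functions satisfies the conditions at the start of this section and gives an admissible $\phi$. They all have the same non-rotating solution $(\rho_0,\alpha_0,0)$. We start with $T_1>\max(2,T_0,|\alpha_0|^{-1/2})$.

Suppose $T_1,\dots,T_j$ are chosen, and consider the problem with $p_j$. Since $p_j\asymp1+L^2$, assumption (III) holds and Theorem \ref{thm:gen}(b) applies. Together with \eqref{est1}, it shows that $\inf_\K|\alpha|=0$ and that
\[
Q=\Sol\cap\{\alpha\le-T_j^{-2}\}
\]
is compact. Let $\mathcal C_j$ be the component of $(\rho_0,\alpha_0,0)$ in $Q$. It meets the level $\alpha=-T_j^{-2}$. Otherwise it would have a compact open neighborhood in $Q$ that avoids this level. That neighborhood would be open and closed in $\Sol$, so it would contain $\K$, which is impossible. By Lemma \ref{lem:jump} and the inequality $R\ge1/|\alpha|$, the set $\mathcal C_j$ contains a solution with
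\[
\|\rho\|_\infty>T_j,\qquad R\ge T_j^2 .
\]

Now choose $T_{j+1}>2T_j^{130}$ so large that $|\kappa|r\sqrt{2u_+}<T_{j+1}$ for all $x$ and all solutions in the compact set $\mathcal C_j$. These solutions involve $p_j(L)$ only for $|L|<T_{j+1}$, where $p_j=p$. So $\mathcal C_j$ is also a connected set of solutions of the problem with $p$. It contains the non-rotating solution. Hence the set $\K$ for $p$ contains every $\mathcal C_j$, and the theorem follows.
\end{proof}

\end{document}
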